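\documentclass{article}

\title{On the Hard Lefschetz theorem for polytopes simple in edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}} \def\d{\partial} \def\Oc{{\cal O}} \def\Mc{{\cal M}}
\def\leq{\leqslant} \def\geq{\geqslant} \def\Prim{{\rm Prim}}
\def\proof{{\sc Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

{\small We give a short proof of Timorin's Lefschetz theorem for polytopes
with infrequent singularities. It consists of a single application of the
Hodge--Riemann relations for simple polytopes, and it gives the full Hard
Lefschetz theorem for every polytope simple in edges.}

\section*{Introduction}

All polytopes below are convex, and a {\em $d$-polytope} is a polytope of
full dimension in $\R^d$. The {\em $h$-vector} of a polytope $\Delta$ is
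defined by
$$h_\Delta(t)=\sum_k h_k(\Delta)t^k=\sum_F(t-1)^{\dim F},$$
where $F$ runs over the nonempty faces, $\Delta$ included.

A $d$-polytope is {\em simple} if every vertex lies on exactly $d$ facets,
and {\em simple in edges} if every edge lies on exactly $d-1$ facets. A
polytope simple in edges has {\em infrequent singularities} if each of its
facets contains at most one nonsimple vertex.

The $h$-vector of a simple polytope is symmetric and unimodal. Stanley
\cite{St} introduced a generalized $h$-vector $Gh$, which is symmetric for
all polytopes, and conjectured that it is always unimodal. The combinatorial
intersection cohomology of \cite{BL,BBFK} reduced this conjecture to a Hard
Lefschetz theorem. For polytopes with infrequent singularities, Timorin
\cite[Theorem 4.8]{T} proved that the Lefschetz operator is injective in
degrees $k<(d-1)/2$, and deduced Stanley's conjecture for them. We will
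reprove this result in a stronger form (theorem \ref{main}).

The stronger form is itself known, since Karu \cite{Ka} proved the Hard
Lefschetz theorem for all polytopes. His proof was simplified in
\cite{BL2,BBFK2}, and a general decomposition theorem for Lefschetz modules
has since been found \cite{AHL}. We use none of these results. Our only
substantial input is McMullen's theorem on {\em simple} polytopes \cite{McM},
which is also the starting point of \cite{T,Ka,BL2,BBFK2}.

Here is the argument. Cut off the nonsimple vertices of $\Delta$. This gives
a simple polytope $\Sigma$ with some new facets $\Gamma$. The intersection
cohomology of $\Delta$ consists of the cohomology classes of $\Sigma$ that are
primitive on every $\Gamma$. If such a class $\alpha$ violates the Hard
Lefschetz theorem for $\Delta$, then it turns out to be primitive on $\Sigma$
as well. But the Hodge--Riemann form of $\Delta$, which vanishes at $\alpha$,
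is the sum of the forms of $\Sigma$ and of the facets $\Gamma$. These are all
definite of the same sign on primitive classes, so $\alpha=0$.

The proof in \cite{T} restricts classes to the {\em old} facets, which is why
it needs the singularities to be infrequent. It goes through a
Morse-theoretic basis, a separate theorem for one nonsimple vertex, an
integration of polynomials, an induction on the number of such vertices, and
the decomposition theorem for sheaves on fans. The proofs in
\cite{Ka,BL2,BBFK2} become shorter for polytopes simple in edges, but they
still rest on the intersection pairing and Poincar\'e duality for
nonsimplicial fans. For instance, that of \cite{BBFK2} then consists of this
theory, a theorem on pyramids and a gluing theorem. None of these steps
occurs below.

Several ideas are borrowed. The polytope $\Sigma$ and the relations between
the Lefschetz classes in lemma \ref{star} come from \cite{T}. Proving
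injectivity by a sum of Hodge--Riemann inequalities is the method of
Aleksandrov and McMullen \cite{McM}. Comparing the form of $\Delta$ with
those of $\Sigma$ and of the pieces cut off is Karu's strategy, and our
identity (\ref{power}) is an algebraic version of the cutting in
\cite{BBFK2}. The description of local intersection cohomology by primitive
classes appears in \cite{BL,BBFK}. For algebraic varieties, the Hodge theory
of intersection cohomology was derived from that of a resolution in \cite{NA}
(isolated singularities) and \cite{dCM}.

\section{Simple polytopes}

This section lists the facts on simple polytopes that we take from the
literature.

Let $P$ be the ring of polynomials on $\R^{d*}$, with linear functions in
degree one. For a finitely generated graded $P$-module $M$, its {\em
reduction} $\overline M$ is the quotient by all multiples of linear
functions. By Nakayama's lemma, a map of such modules is onto if its
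reduction is. If $M$ is free, then homogeneous lifts of a basis of
$\overline M$ form a basis of $M$.

For a fan $\Psi$ in $\R^{d*}$, let $O_\Psi$ be the ring of functions on its
support that are polynomial on each cone. Suppose $\Psi$ is simplicial. A
{\em characteristic function} $\chi^\rho$ of a ray $\rho\in\Psi$ is a
conewise linear function that is positive on $\rho\setminus\{0\}$ and zero on
the other rays. The monomials in these functions whose rays span a cone of
$\Psi$ form a basis of $O_\Psi$ \cite{Bil}. Hence restriction to a subfan is
onto. For the subfan of cones not containing $\rho$, the kernel of the
restriction is $\chi^\rho O_\Psi$.

The {\em dual fan} of a polytope $\Sigma$ consists of the outer normal cones
of its faces. The {\em support function}
$S_\Sigma(\xi)=\max_{x\in\Sigma}\xi(x)$ is linear on each of these cones. If
$\Sigma$ is a simple $d$-polytope with dual fan $\Psi$, put
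$A(\Sigma)=\overline O_\Psi$ and let $L_\Sigma\in A^1(\Sigma)$ be the class
of $S_\Sigma$. This class does not change when $\Sigma$ is translated. For
the next theorem see \cite{Bri,FK}.

\begin{theorem}
\label{basic}
The $P$-module $O_\Psi$ is free, and $\dim A^k(\Sigma)=h_k(\Sigma)$. The
products $\chi^{\rho_1}\cdots\chi^{\rho_d}$, where $\rho_1,\dots,\rho_d$ span
a $d$-dimensional cone of $\Psi$, give nonzero elements of the line
$A^d(\Sigma)$ that are positive multiples of one another.
\end{theorem}

We orient the line $A^d(\Sigma)$ by declaring these elements positive. For
$k\leq d/2$, an element $\alpha\in A^k(\Sigma)$ is {\em primitive} if
$L_\Sigma^{d-2k+1}\alpha=0$. Let $\Prim(\Sigma)$ be the graded subspace
spanned by primitive elements. The following is McMullen's theorem
\cite{McM}; see also \cite{Tim}, and \cite{FK} for a proof in the present
language.

\begin{theorem}
\label{HR}
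Let $\Sigma$ be a simple $d$-polytope and $k\leq d/2$. Then
$L_\Sigma^{d-2k}:A^k(\Sigma)\to A^{d-k}(\Sigma)$ is an isomorphism, and every
nonzero primitive $\alpha\in A^k(\Sigma)$ satisfies
$$(-1)^k\alpha^2L_\Sigma^{d-2k}>0.$$
\end{theorem}

In particular, $h_k=h_{d-k}$, and there is the Lefschetz decomposition
\begin{equation}
\label{dec}
A(\Sigma)=\Prim(\Sigma)\oplus L_\Sigma A(\Sigma).
\end{equation}
The second summand has dimension $\min(h_{k-1},h_k)$ in degree $k$ (we put
$h_j=0$ for $j<0$ and $j>d$).

\section{Cutting off the nonsimple vertices}

From now on, $\Delta$ is a $d$-polytope simple in edges and $\Phi$ is its
dual fan. All cones of $\Phi$ are simplicial except for the normal cones of
nonsimple vertices.

For each nonsimple vertex $v$, choose $\xi$ in the interior of its normal
cone, and impose on $\Delta$ the inequality $\xi(x)\leq\xi(v)-\varepsilon$
with a small $\varepsilon>0$. Call the resulting polytope $\Sigma$. A new
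vertex is the intersection of an edge of $\Delta$ with one cutting
hyperplane, so $\Sigma$ is simple. As in \cite{T}, the new facets are called
{\em inserted}. They are simple $(d-1)$-polytopes. The letter $\Gamma$ always
denotes an inserted facet, and $\sigma_\Gamma\in\Phi$ is the normal cone of
the vertex that it replaces.

The dual fan $\Psi$ of $\Sigma$ is obtained from $\Phi$ by subdividing each
$\sigma_\Gamma$ into a fan $\Psi_\Gamma$. The cones of $\Psi_\Gamma$ are
$\tau$ and $\tau+\rho_\Gamma$, where $\tau$ is a proper face of
$\sigma_\Gamma$ and $\rho_\Gamma$ is the ray spanned by $\xi$. The function
$S_\Delta-S_\Sigma$ is conewise linear on $\Psi$, zero on the old rays and
positive on the new ones. Thus, if $L_\Delta$ is the class of $S_\Delta$ in
$A(\Sigma)$, then
\begin{equation}
\label{sum}
L_\Delta=L_\Sigma+\sum_\Gamma\chi_\Gamma,
\end{equation}
where $\chi_\Gamma$ stands for a suitable characteristic function of
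$\rho_\Gamma$ and also for its class.

\begin{lemma}
\label{star}
The $P$-module $O_{\Psi_\Gamma}$ is free, and its reduction is $A(\Gamma)$.
Restriction to $\Psi_\Gamma$ therefore defines a surjective ring homomorphism
$A(\Sigma)\to A(\Gamma)$, $\alpha\mapsto\alpha|_\Gamma$. It has the following
properties.
\begin{itemize}
\item[\rm(a)] $L_\Delta|_\Gamma=0$, $L_\Sigma|_\Gamma=L_\Gamma$,
$\chi_\Gamma|_\Gamma=-L_\Gamma$, and $\chi_{\Gamma'}|_\Gamma=0$ for any other
inserted facet $\Gamma'$.
\item[\rm(b)] If $\alpha|_\Gamma=0$, then $\chi_\Gamma\alpha=0$. If $\alpha$
has degree $d-1$, then $\chi_\Gamma\alpha\in A^d(\Sigma)$ and
$\alpha|_\Gamma\in A^{d-1}(\Gamma)$ have the same sign.
\end{itemize}
\end{lemma}

\proof Place the origin in $\Gamma$, and let $\pi$ be the restriction of
linear functionals to the hyperplane of $\Gamma$. This is the projection
along $\rho_\Gamma$. It maps the proper faces $\tau$ of $\sigma_\Gamma$
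isomorphically onto the cones of the dual fan $\Psi'$ of $\Gamma$. Choose a
linear function $y\in P$ that is nonzero on $\rho_\Gamma$. A polynomial on
$\tau+\rho_\Gamma$ is, in a unique way, a polynomial in $y$ whose
coefficients are polynomials on $\pi(\tau)$. Hence
$O_{\Psi_\Gamma}=O_{\Psi'}[y]$. Likewise $P=P'[y]$, where $P'$ is the ring of
polynomials on the image of $\pi$. The first assertion now follows from
theorem \ref{basic} for $\Gamma$.

(a) On $\sigma_\Gamma$, the function $S_\Delta$ is linear and
$\chi_{\Gamma'}$ is zero. Also $S_\Sigma=S_\Gamma\circ\pi$ there, because a
functional from $\sigma_\Gamma$ attains its maximum over $\Sigma$ on
$\Gamma$. The remaining formula follows from (\ref{sum}).

(b) The function $\chi_\Gamma$ vanishes outside the interior of
$\sigma_\Gamma$, so multiplication by it is a $P$-linear map
$O_{\Psi_\Gamma}\to O_\Psi$. Its reduction is a linear map
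$A(\Gamma)\to A(\Sigma)$ taking $\alpha|_\Gamma$ to $\chi_\Gamma\alpha$. It
remains to compare the signs for one $\alpha$. Take the product of the
characteristic functions of the $d-1$ rays of a facet of $\sigma_\Gamma$. On
$\sigma_\Gamma$, these are pull-backs of characteristic functions on $\Psi'$.
So both $\alpha|_\Gamma$ and $\chi_\Gamma\alpha$ are positive by definition.
$\square$

\section{Classes primitive on the inserted facets}

Consider the graded subspace
$$H=\{\alpha\in A(\Sigma):\ \alpha|_\Gamma\in\Prim(\Gamma)
\mbox{ for all }\Gamma\}.$$
It is stable under multiplication by $L_\Delta$, since $L_\Delta|_\Gamma=0$.

\begin{lemma}
\label{onto}
The map $r:A(\Sigma)\to\bigoplus_\Gamma A(\Gamma)/\Prim(\Gamma)$, whose
kernel is $H$, is onto. Moreover, $\dim H^k=\dim H^{d-k}$.
\end{lemma}

\proof By lemma \ref{star}, the ideal $\chi_\Gamma A(\Sigma)$ restricts onto
$L_\Gamma A(\Gamma)$ on $\Gamma$ and to zero on the other inserted facets. By
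(\ref{dec}) for the facets $\Gamma$, the map $r$ is onto and
$$\dim H^k=h_k(\Sigma)-\sum_\Gamma\min\bigl(h_{k-1}(\Gamma),h_k(\Gamma)\bigr).$$
This is invariant under $k\mapsto d-k$, because $h_k(\Sigma)=h_{d-k}(\Sigma)$
and $h_j(\Gamma)=h_{d-1-j}(\Gamma)$. $\square$

\begin{theorem}
\label{key}
For $k<d/2$, the map $L_\Delta^{d-2k}:H^k\to H^{d-k}$ is an isomorphism.
\end{theorem}

\proof By lemma \ref{star}, $\chi_\Gamma L_\Delta=0$. So (\ref{sum}) gives
$L_\Delta^2=L_\Delta L_\Sigma$, and for all $j\geq1$
\begin{equation}
\label{power}
L_\Delta^j=L_\Delta L_\Sigma^{j-1}
=L_\Sigma^j+\sum_\Gamma\chi_\Gamma L_\Sigma^{j-1}.
\end{equation}

Put $m=d-2k$, and let $\alpha\in H^k$ satisfy $L_\Delta^m\alpha=0$. As
$\dim\Gamma=d-1$, primitivity of $\alpha|_\Gamma$ means that
$(L_\Sigma^m\alpha)|_\Gamma=0$. Hence $\chi_\Gamma L_\Sigma^m\alpha=0$, and
(\ref{power}) with $j=m+1$ gives
$$L_\Sigma^{m+1}\alpha=L_\Delta^{m+1}\alpha=0.$$
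Thus $\alpha$ is primitive on $\Sigma$ too. Now multiply (\ref{power}) with
$j=m$ by $(-1)^k\alpha^2$:
$$0=(-1)^k\alpha^2L_\Sigma^m+
\sum_\Gamma\chi_\Gamma\cdot(-1)^k\alpha^2L_\Sigma^{m-1}.$$
The term indexed by $\Gamma$ has the sign of
$(-1)^k(\alpha|_\Gamma)^2L_\Gamma^{m-1}$, so it is nonnegative by theorem
\ref{HR} for $\Gamma$. By theorem \ref{HR} for $\Sigma$, the first term is
positive unless $\alpha=0$. Therefore $\alpha=0$. The map is injective, and
by lemma \ref{onto} it is bijective. $\square$

\medskip
This also recovers \cite[Theorem 3.4]{T}, although we will not need it. Let
$I\subset A(\Sigma)$ be the ideal generated by all $\chi_\Gamma$. The proof
of lemma \ref{onto} shows that $A(\Sigma)=H+I$, and we know that
$L_\Delta I=0$. Hence, for $k<d/2$, the kernel of $L_\Delta$ on $A^k(\Sigma)$
is exactly $I^k$.

\section{Combinatorial intersection cohomology}

It remains to identify $H$ with the intersection cohomology of $\Delta$, and
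its dimensions with Stanley's numbers.

\paragraph{The basic sheaf.} We recall the definition from \cite{BL,BBFK}.
Give $\Phi$ the topology whose open sets are the subfans $\Upsilon$. The
rings $O_\Upsilon$ form a sheaf $\Oc$. Write $[\sigma]$ for the fan of all
faces of a cone $\sigma$, and $\d\sigma$ for the fan of its proper faces. A
sheaf $\Mc$ of graded $\Oc$-modules is {\em basic} if
\begin{itemize}
\item $\Mc([0])=\R$;
\item each $\Mc([\sigma])$ is a finitely generated free
$O_{[\sigma]}$-module;
\item for $\sigma\neq0$, the restriction $\Mc([\sigma])\to\Mc(\d\sigma)$
induces an isomorphism of reductions.
\end{itemize}
By Nakayama's lemma, the last condition is the same as the flabbiness and
minimality required in \cite{T}. A basic sheaf is unique up to isomorphism,
and on a simplicial fan $\Oc$ itself is basic. Put $M_\Phi=\Mc(\Phi)$. The
{\em intersection cohomology} is $\overline M_\Phi$, and the {\em Lefschetz
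operator} on it is multiplication by $S_\Delta$.

\begin{proposition}
\label{ident}
There is a graded isomorphism $\overline M_\Phi\cong H$ under which
$S_\Delta$ acts as $L_\Delta$.
\end{proposition}

\proof We exhibit a basic sheaf. Lift a homogeneous basis of $\Prim(\Gamma)$
to homogeneous elements of $O_{\Psi_\Gamma}$, and let $M_\Gamma$ be the
$P$-submodule they generate. By lemma \ref{star}, the lifts are part of a
basis of $O_{\Psi_\Gamma}$. So $M_\Gamma$ and $O_{\Psi_\Gamma}/M_\Gamma$ are
free, with reductions $\Prim(\Gamma)$ and $A(\Gamma)/\Prim(\Gamma)$.

For a subfan $\Upsilon\subset\Phi$, let $\Mc(\Upsilon)$ consist of the
functions on its support that are conewise polynomial with respect to $\Psi$
and whose restriction to each $\sigma_\Gamma\in\Upsilon$ lies in $M_\Gamma$.
This is a sheaf of $\Oc$-modules. It equals $\Oc$ on the subfan of simplicial
cones, so only the third condition at $\sigma_\Gamma$ has to be checked. We
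have
$\Mc(\d\sigma_\Gamma)=O_{\d\sigma_\Gamma}
=O_{\Psi_\Gamma}/\chi_\Gamma O_{\Psi_\Gamma}$.
By lemma \ref{star}(a), the map of reductions is
$\Prim(\Gamma)\to A(\Gamma)/L_\Gamma A(\Gamma)$, which is an isomorphism by
(\ref{dec}). Thus $\Mc$ is basic.

By construction, $M_\Phi$ is the kernel of
$O_\Psi\to\bigoplus_\Gamma O_{\Psi_\Gamma}/M_\Gamma$. The reduction of this
map is $r$, so the map is onto by lemma \ref{onto}. Its target is free, so it
splits. Hence the inclusion $M_\Phi\subset O_\Psi$, which commutes with
$S_\Delta$, identifies $\overline M_\Phi$ with $\ker r=H$. $\square$

\paragraph{The generalized $h$-vector.} A transversal section of a polytope
at an interior point of a face $F$ looks locally like a cone over a polytope
$\Lambda(F)$, the {\em link} of $F$. Stanley's numbers are defined by the
recursion
$$\sum_k Gh_k(\Delta)t^k=\sum_F(t-1)^{\dim F}G_{\Lambda(F)}(t),$$
$$G_\Lambda(t)=\sum_{k\leq(\dim\Lambda)/2}
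\bigl(Gh_k(\Lambda)-Gh_{k-1}(\Lambda)\bigr)t^k,$$
with $G=1$ for the empty link of $F=\Delta$. A simplex has $G=1$, so $Gh=h$
for simple polytopes. In particular, $G_\Gamma$ is the Hilbert series of
$\Prim(\Gamma)$.

\begin{lemma}
\label{count}
We have $Gh_k(\Delta)=\dim H^k$ for all $k$, and $Gh_k(\Delta)=h_k(\Delta)$
for $k\geq d/2$.
\end{lemma}

\proof The links of the nonsimple vertices of $\Delta$ are the polytopes
$\Gamma$, and all other links have $G=1$. Passing from $\Delta$ to $\Sigma$
replaces each nonsimple vertex by the faces of the corresponding $\Gamma$.
Therefore
$$\sum_k Gh_k(\Delta)t^k=h_\Delta+\sum_\Gamma(G_\Gamma-1)
=h_\Sigma-\sum_\Gamma(h_\Gamma-G_\Gamma).$$
The last expression is the Hilbert series of $H$, by lemma \ref{onto}. The
middle one gives the second claim, since $\deg G_\Gamma<d/2$. $\square$

\paragraph{The Hard Lefschetz theorem.} We can now state the main result. It
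applies in particular to polytopes with infrequent singularities.

\begin{theorem}
\label{main}
Let $\Delta$ be a $d$-polytope simple in edges, with dual fan $\Phi$. For
$k<d/2$, multiplication by $S_\Delta^{d-2k}$ is an isomorphism
$\overline M_\Phi^k\to\overline M_\Phi^{d-k}$, and so multiplication by
$S_\Delta$ embeds $\overline M_\Phi^k$ into $\overline M_\Phi^{k+1}$.
Moreover,
$$Gh_0(\Delta)\leq Gh_1(\Delta)\leq\cdots\leq
Gh_{\lfloor d/2\rfloor}(\Delta),$$
$$h_{\lceil d/2\rceil}(\Delta)\geq h_{\lceil d/2\rceil+1}(\Delta)\geq\cdots
\geq h_d(\Delta).$$
\end{theorem}

\proof The first assertion is theorem \ref{key} combined with proposition
\ref{ident}. The inequalities follow, because by lemmas \ref{onto} and
\ref{count} we have $Gh_k(\Delta)=\dim H^k=h_{d-k}(\Delta)$ for $k\leq d/2$.
$\square$

\medskip
In \cite{T}, the last chain is printed as starting from $h_{[d/2]}$. For even
$d$ this is the chain above. For odd $d$ the index has to be rounded up: the
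pyramid over a square has a single nonsimple vertex and $h$-vector
$(1,1,2,1)$, so $h_1<h_2$.

\end{document}
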